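# The SUSY chiral operad is an operad of invariants, and SUSY vertex algebra cohomology in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nishinaka and Yanagida identified the Maurer–Cartan elements of their SUSY chiral operads with SUSY vertex algebra structures. We identify the operads themselves: in positive arity they are the supersymmetry invariants of the ordinary chiral operad. For superconformal algebras satisfying a projectivity condition, we then express SUSY cohomology in every degree through ordinary vertex algebra cohomology. We also remove the boundedness restriction from the computations of Bakalov, De Sole and Kac. As applications we compute the SUSY cohomology of the universal $N=1,2,3$ superconformal algebras and of SUSY affine vertex algebras.

## 1. Results

### Conventions

The field $\mathbb K$ has characteristic $0$. We use superspaces and the Koszul sign rule; $|x|$ is parity and $\Pi$ is parity change. Fix a symmetric $N\times N$ matrix $q$. Let $\mathfrak t$ be the Lie superalgebra with an even central element $T$ and odd elements $S^1,\dots,S^N$, subject to
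$$[S^i,S^j]=2q_{ij}T.$$
Put $\mathcal H=U(\mathfrak t)$. The cases $q=0$ and $q=\mathrm{Id}$ are called $N_W=N$ and $N_K=N$.

In component form [HK], a SUSY vertex algebra is a vertex algebra $V$ with translation operator $T$ and odd derivations $S^i$ satisfying these relations. A module $M$ carries a compatible $\mathcal H$-action, so that the square-zero extension $V\oplus M$ is a SUSY vertex algebra. Algebras and modules are unital unless stated otherwise, and $\mathbf 1$ is the vacuum.

### Previous results

Bakalov, De Sole, Heluani and Kac [BDHK1] attach a chiral operad $P_U$ to a $\mathbb K[T]$-module $U$, following [BD]. The odd Maurer–Cartan elements of $P_{\Pi V}$ are the non-unital vertex algebra structures on $V$ [BDHK1, Theorem 6.12]. This defines the cohomology $H_{\rm ch}(V,M)$.

Nishinaka and Yanagida [NY1] attach a SUSY chiral operad $\mathcal P_U$ to an $\mathcal H$-module $U$, for $q=0$ and $q=\mathrm{Id}$. Their main theorem identifies the odd Maurer–Cartan elements of $\mathcal P_{\Pi^{N+1}V}$ with non-unital SUSY vertex algebra structures. They define the corresponding cohomology $H_{\rm SUSY}(V,M)$ and interpret it in degrees $0,1,2$. The sequel [NY2] embeds the associated graded operad in a classical operad and leaves computations for future work. I know of no earlier comparison of $H_{\rm SUSY}$ with $H_{\rm ch}$, or computation of $H_{\rm SUSY}$ in all degrees.

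For $N=0$, the all-degree computations of Bakalov, De Sole and Kac [BDK2] for Virasoro and free field algebras concern the *bounded* cohomology $H_{\rm ch,b}$. Its equality with $H_{\rm ch}$ beyond low degrees was left open there. The later papers [KQ, LQ, BN] treat first-order deformations, rigidity and quantization.

### New results

The operators $s_i=\operatorname{ad}S^i$ are anticommuting derivations of the ordinary chiral operad of an $\mathcal H$-module. Put $E=\Lambda(s_1,\dots,s_N)$. A superscript $E$ denotes the joint kernel of the $s_i$.

**Theorem A.** For every $q$ and every $\mathcal H$-module $U$ there are natural even maps
$$\mathcal P_U(n)\longrightarrow P_{\Pi^NU}(n)^E$$
preserving permutations, units and compositions. They are bijective for all $n\ge1$. For $n=0$ the map is $\pm S^N\cdots S^1\colon U/\mathfrak tU\to U/TU$.

Arities $2$ and $3$, combined with [BDHK1, Theorem 6.12], give the main theorem of [NY1] in component form. Indeed, a Maurer–Cartan element is killed by $s_i$ exactly when $S^i$ is a derivation.

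The next theorem uses two conditions.

* **(P)** As $\mathcal H$-modules, $V=\mathbb K\mathbf 1\oplus V'$ and $M=M_0\oplus M'$, with $V',M'$ projective and $\mathfrak tM_0=0$.
* **(I)** There is a Lie superalgebra map $j\colon\mathfrak t\to V/TV$ such that the zero mode $j(x)_{(0)}$ acts as $x$ on $V$ and on $M$.

Condition (I) holds for superconformal algebras. Write $\bar H$ for cohomology with $H^0$ replaced by $H^0/M_0$. Isomorphisms of cohomology below ignore parity.

**Theorem B.** Assume (P) and (I). There is a graded space $\mathbf H=\bigoplus_{n\ge1}\mathbf H^n$ such that, for all $n\geq 0$,
$$\bar H^n_{\rm ch}(V,M)\cong\mathbf H^n\oplus\mathbf H^{n+1},\qquad
\bar H^n_{\rm SUSY}(V,M)\cong\bigoplus_{k\ge0}\mathbf H^{n+1-k}\otimes H^k(\mathfrak t).$$
In particular, with variables $u_i$ of degree $1$, there are isomorphisms of graded vector spaces
$$\bar H_{\rm SUSY}(V,M)\cong\bar H_{\rm ch}(V,M)\otimes
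\begin{cases}\mathbb K[u_1,\dots,u_N],&q=0,\\ \mathbb K[u_1,\dots,u_{N-1}],&q\ne0.\end{cases}$$

To apply this we need $H_{\rm ch}$ itself rather than its bounded version. Call an exhaustive filtration $\mathbb K\mathbf 1=F_0\subset F_1\subset\cdots$ of $V$ by $\mathbb K[T]$-submodules a *PBW filtration* if
$$(F_i)_{(-1)}F_j\subset F_{i+j},\qquad [{F_i}_\lambda F_j]\subset F_{i+j-1}[\lambda],$$
and $\operatorname{gr}V=\operatorname{Sym}R$ as a differential algebra. Here $R$ is a positively graded free $\mathbb K[T]$-module, with $T$ of degree $0$. Algebras freely generated by fields of positive weight in $\frac12\mathbb Z$, such as universal $W$-algebras, have such filtrations.

**Theorem C.**

(a) Let $R$ be a Lie conformal superalgebra, free over $\mathbb K[T]$. Let $V$ be the enveloping vertex algebra of a central extension $R\oplus\mathbb K\mathbf 1$, with $\mathbf 1$ identified with the vacuum. Then, for every $V$-module $M$, $H_{\rm ch}(V,M)$ is isomorphic to the Lie conformal cohomology $H_{\rm LC}(R,M)$.

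(b) If $V$ has a PBW filtration with $R$ of finite rank, then $H_{\rm ch,b}(V,M)\to H_{\rm ch}(V,M)$ is an isomorphism for every filtered module $M$.

**Corollary D.** Let $\mathbb K=\mathbb C$ and $q=\mathrm{Id}$.

1. Let $V$ be $N=1$ superconformal with $\ker T=\mathbb C\mathbf 1$. On $V$ and $M$, assume that $S=G_{-1/2}$ and that $L_0$ is diagonalizable with real eigenvalues bounded below. Then $H^n_{\rm SUSY}(V,M)\cong H^n_{\rm ch}(V,M)$ for all $n$.
2. For the universal $N_K=1$ affine vertex algebra of a simple Lie algebra $\mathfrak g$ at non-critical level,
$$H^n_{\rm SUSY}(V,V)\cong H^n(\mathfrak g)\oplus H^{n+1}(\mathfrak g).$$
The same formula holds for $H^n_{\rm ch}$ of the ordinary universal affine vertex algebra at non-critical level.
3. For the universal $N$-superconformal vertex algebra, with $N=1,2,3$ and any central charge,
$$\sum_n\dim H^n_{\rm SUSY}(V,V)\,t^n=1+\frac{t^2+t^3}{(1-t)^{N-1}},\qquad
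\sum_n\dim H^n_{\rm ch}(V,V)\,t^n=1+t^2+t^3.$$

**Sources of ideas.** Section 3 is an odd version of Kashiwara's lemma. The use of Harrison complexes comes from [BDHKV]. Basic complexes come from [BKV], and were developed for vertex algebras in [DHK]. The conjugation in Section 5 is modelled on Kalkman's [Ka]. Cohomology of the supersymmetry algebra is used for a similar purpose in gauge theory [MS]. The Poisson analogue of Theorem C(a) is in [BDK1], and a chiral homology analogue is in [BD, §4.8].

## 2. The operads

For $n\ge1$ take variables $Z_k=(z_k,\zeta_k^1,\dots,\zeta_k^N)$, $1\le k\le n$. Put $q(\zeta,\zeta')=\sum q_{ij}\zeta^i\zeta'^j$ and
$$D_k^i=\partial_{\zeta_k^i}+\sum_jq_{ij}\zeta_k^j\partial_{z_k},\qquad
\zeta_{kl}=\zeta_k-\zeta_l,\qquad z_{kl}=z_k-z_l-q(\zeta_k,\zeta_l).$$
Then
$$z_{kl}=z_{km}-z_{lm}-q(\zeta_{km},\zeta_{lm}),\qquad
D_k^iz_{kl}=D_l^iz_{kl}=\sum_jq_{ij}\zeta_{kl}^j.\tag{1}$$

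Let $\mathcal R_n$ be the algebra generated by the $z_{kl}$ and $\zeta^i_{kl}$, and let $I_n$ be the ideal they generate. Put $\mathcal O_n=\mathcal R_n[z_{kl}^{-1}:k\neq l]$. Let $\mathcal D_n=\mathcal R_n\rtimes\mathcal H^{\otimes n}$, where the generators $T_k,S_k^i$ of the $k$-th copy $\mathfrak t_k$ of $\mathfrak t$ act on functions by $\partial_{z_k},D_k^i$.

An $\mathcal H$-module $U$ gives two left $\mathcal D_n$-modules:
$$A_n=U^{\otimes n}\otimes\mathcal O_n,\qquad
B_n=B_n(U)=\mathcal D_n\otimes_{\mathcal R_n\rtimes\mathcal H}U\cong\mathcal H^{\otimes(n-1)}\otimes U.$$
On $A_n$, the copy $\mathfrak t_k$ acts by the Leibniz rule on the $k$-th factor and on $\mathcal O_n$. In $B_n$, the algebra $\mathcal H$ is embedded diagonally and $I_nU=0$. Every element of $B_n$ is killed by a power of $I_n$. Define
$$\mathcal P_U(n)=\operatorname{Hom}_{\mathcal D_n}(A_n,B_n),\qquad\mathcal P_U(0)=B_0=U/\mathfrak tU.$$
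The symmetric group $\mathfrak S_n$ permutes the indices.

**Composition.** Let $X\in\mathcal P_U(n)$ and $Y\in\mathcal P_U(m)$ with $m,n\ge1$, and put $r=m+n-1$. By (1), $\mathcal R_r=\mathcal R_m\otimes\mathcal R_n$, using the variables $Z_1,\dots,Z_m$ and $Z_m,\dots,Z_r$. Embed $\mathcal D_n$ in $\mathcal D_r$ by sending $\mathfrak t_1$ diagonally into the first $m$ copies. This embeds $B_n$ in $B_r$, and $I_m$ kills the image.

Expand $f\in\mathcal O_r$ in powers of $I_m$ as $\sum_\alpha f'_\alpha f''_\alpha$, with $f'_\alpha\in\mathcal O_m$ and $f''_\alpha\in\mathcal O_n$. Write $Y(v'\otimes f'_\alpha)=\sum h\otimes y$ with $h\in\mathcal H^{\otimes(m-1)}$. Then, with Koszul signs,
$$(X\circ_1Y)(v'\otimes v''\otimes f)=\sum\pm\,h\cdot X(y\otimes v''\otimes f''_\alpha).\tag{2}$$
The sum is finite because $Y$ is $\mathcal R_m$-linear. The map (2) commutes with $\mathcal R_m\rtimes\mathcal H^{\otimes(m-1)}$ by linearity of $Y$. It commutes with $\mathcal D_n$ by the Leibniz rule and linearity of $X$ and $Y$. These two subalgebras generate $\mathcal D_r$, so $X\circ_1Y\in\mathcal P_U(r)$.

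For $y\in\mathcal P_U(0)$, the value $(X\circ_1y)(x)$ is the class of $X(y\otimes x)$ in $B_n/\mathfrak t_1B_n=B_{n-1}$. The other partial compositions are obtained by permuting inputs. The proof of Theorem A does not use the operad axioms for $\mathcal P_U$, and it implies those with output of positive arity for every $q$.

**Comparison with [NY1].** These are the definitions of [NY1], written for left modules, with $\lambda_k=-T_k$, $\theta^i_k=-S_k^i$ and the coordinates negated. Some signs printed there for the odd generators must be corrected to give module structures. For example, the printed action on the target gives $[\partial_\zeta,\zeta]=-1$. In the $N_K$ case, the sign inside $D^i_k$ is forced by $(S_k^i)^2=T_k$. The definition above makes these corrections.

For $N=0$ we obtain $P_U$. In Section 3, a superscript $0$ marks the $N=0$ objects attached to $(U,T)$.

## 3. Proof of Theorem A

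An element $a\in P_U(1)$ defines the derivation
$$\operatorname{ad}a\,(Y)=a\circ_1Y-(-1)^{|a||Y|}\sum_kY\circ_ka.$$
The operator $\sum_kT_k$ acts on both $A_n^0$ and $B_n^0$ through the action of $T$ on $U$. Hence $\operatorname{ad}T=0$, and so $[s_i,s_j]=0$.

**Step 1: a Clifford subalgebra.** Let $n\ge1$. Put
$$\eta_k^i=S_k^i-\sum_jq_{ij}\zeta_{kn}^jT_k\quad(k<n),\qquad
\tilde S^i=\sum_{k\le n}S_k^i-2\sum_{k<n}\sum_jq_{ij}\zeta_{kn}^jT_k.$$
Then $[\eta_k^i,\eta_l^j]=0$ and $[\eta_k^i,\zeta_{ln}^j]=\delta_{kl}\delta_{ij}$. So the $\eta^i_k$ and $\zeta^i_{kn}$ generate a Clifford algebra $Cl\cong\operatorname{End}\Lambda[\eta]$. By (1), the elements $z_{kn}$, $T_k$ and $\tilde S^i$ supercommute with $Cl$. Together with $Cl$ they generate $\mathcal D_n$.

For a $\mathcal D_n$-module $A$, let $A^\circ$ be the joint kernel of the $\zeta_{kn}^i$. Then $A=\Lambda[\eta]\otimes A^\circ$, and $\tilde S^i=\sum_kS_k^i$ on $A^\circ$. Therefore restriction identifies $\operatorname{Hom}_{\mathcal D_n}(A,B)$ with the linear maps $A^\circ\to B^\circ$ that supercommute with all $z_{kn}$, $T_k$ and $\sum_kS_k^i$.

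**Step 2: the two kernels.** The subspace $B_n^0=\mathbb K[T_1,\dots,T_{n-1}]\otimes U$ lies in $B_n^\circ$. The subspace $Cl\cdot B_n^0$ is stable under $T_k$ and $S_k^i$ for $k<n$, so it equals $B_n$. Hence $B_n^\circ=B_n^0$. On this space $\sum_kS_k^i$ acts through $U$.

Put $\omega(\zeta)=\zeta^1\cdots\zeta^N$ and
$$\delta_n=\omega(\zeta_{1n})\cdots\omega(\zeta_{n-1,n}).$$
By (1), $\mathcal O_n\cong\mathcal O_n^0\otimes\Lambda[\zeta_{kn}^i]$. Also $\delta_n\zeta^i_{kl}=0$ and $\delta_nz_{kl}=\delta_n(z_k-z_l)$. So multiplication by $\delta_n$ is a $\mathcal D_n^0$-linear bijection $A_n^0\to A_n^\circ$. For $f\in\mathcal O_n^0$,
$$\sum_kD_k^i(\delta_nf)=\sum_jq_{ij}\zeta_n^j\,\delta_n\sum_k\partial_{z_k}f=0.$$
Thus $\sum_kS_k^i$ acts on $A_n^\circ$ through $U^{\otimes n}$. By Step 1, the formula
$$(\rho X)(x)=X(\delta_nx)$$
defines a bijection $\rho\colon\mathcal P_U(n)\to P_U(n)^E$ of parity $N(n-1)$.

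**Step 3: compositions.** The element $\delta_n$ is the unique top-degree element of $\Lambda[\zeta^i_{kn}]$ satisfying $\delta_n\omega(\zeta_k)=\omega(\zeta_1)\cdots\omega(\zeta_n)$ for all $k$. Hence
$$\sigma\delta_n=\operatorname{sgn}(\sigma)^N\delta_n,\qquad
\delta_r=\delta_m(Z_1,\dots,Z_m)\,\delta_n(Z_m,\dots,Z_r).$$
For $f\in\mathcal O_r^0$, the expansion of $\delta_rf$ is $\delta_m\delta_n$ times the ordinary Taylor expansion of $f$. Substitute this in (2) and move $\delta_n$ past $\rho Y$. This gives
$$\rho(X^\sigma)=\operatorname{sgn}(\sigma)^N(\rho X)^\sigma,\qquad
\rho(X\circ_1Y)=(-1)^{N(n-1)|\rho Y|}\rho X\circ_1\rho Y.\tag{3}$$

In arity $0$ put $\rho y=(-1)^{N(|y|+N)}S^N\cdots S^1y$. Then (3) holds for $Y=y$ as well. For $n=1$ this is immediate. For $n\ge2$, move each $S_1^i$ to the left to get
$$\omega(\zeta_{1n})S_1^N\cdots S_1^1\equiv1\pmod{\mathfrak t_1\mathcal D_n}.$$
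So $y\otimes x\equiv\omega(\zeta_{1n})(S^N\cdots S^1y\otimes x)$ modulo $\mathfrak t_1A_n$ whenever $x$ does not involve $Z_1$. Now (3) follows from $\delta_n=\omega(\zeta_{1n})\delta_{n-1}(Z_2,\dots,Z_n)$.

**Step 4: signs.** Let $\Omega=\mathbb K\omega$ be a line of parity $N$. By the Koszul rule, $P_{U\otimes\Omega}$ is the arity-wise tensor product of $P_U$ with the endomorphism operad of $\Omega$. Define $e_n(\omega^{\otimes n})=\omega$. Then $|e_n|=N(n-1)$, $e_n^\sigma=\operatorname{sgn}(\sigma)^Ne_n$, and $e_n\circ_1e_m=e_{m+n-1}$. By (3), the map $X\mapsto\rho X\otimes e_n$ has all the asserted properties. ∎

## 4. Cochains and the pole filtration

From now on $\mathcal O_n$ and $B_n$ denote the $N=0$ objects.

The space $\bigoplus_nP_{\Pi(V\oplus M)}(n)^{\mathfrak S_n}$ is a Lie superalgebra. The vertex algebra $V\oplus M$ corresponds to its odd element $X$ given by
$$X(a\otimes b\otimes f(z_{12}))=(-1)^{|a|}\operatorname{Res}_ze^{\lambda z}f(z)\,a(z)b,\qquad\lambda=-T_1.\tag{4}$$
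Here $|a|$ is the parity in $V\oplus M$. The complex $C=C(V,M)$ consists of the invariant operations that take values in $M$ and vanish when an argument lies in $M$. Its differential is $d=[X,\cdot\,]$.

The SUSY complex $\mathcal C$ is defined in the same way from $\mathcal P_{\Pi^{N+1}(V\oplus M)}$. Theorem A gives a chain map
$$\mathcal C\to C^E,\quad\text{bijective in degrees }\ge1\text{ and induced by }\pm S^N\cdots S^1\text{ in degree }0.\tag{5}$$

Let $\mathcal O_n^{\le r}$ be the span of the functions with poles on at most $r$ diagonals. Let $\Phi_pC^n$ be the cochains vanishing on $V^{\otimes n}\otimes\mathcal O_n^{\le n-p-1}$. For an oriented graph $\Gamma$ put $f_\Gamma=\prod_{k\to l}z_{kl}^{-1}$. Let $\mathcal G(k)$ be the span of the $f_\Gamma$ for trees $\Gamma$ on $\{1,\dots,k\}$, and put
$$\mathcal L(V)=\bigoplus_{k\ge1}\big((\Pi V)^{\otimes k}\otimes\mathcal G(k)\big)_{\mathfrak S_k}.$$
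We call $k$ the *length*. The operator $T$ acts diagonally on $(\Pi V)^{\otimes k}$.

We use the main theorem of [BDHK2], for the trivial filtration of the underlying module, together with Theorem 4.7 there.

**Fact.** The space $\mathcal G(k)$ has a basis given by the $(k-1)!$ oriented lines starting at $1$. For $n\ge1$ we have $\Phi_0C^n=0$ and $\Phi_nC^n=C^n$. Evaluation on the $f_\Gamma$, for forests $\Gamma$ with $p$ components, is an isomorphism
$$\Phi_pC^n/\Phi_{p-1}C^n\cong
\operatorname{Hom}_{\mathbb K[T]^{\otimes p}}\big(\mathcal L(V)^{\otimes p}_{\text{length }n},\,B_p(\Pi M)\big)^{\mathfrak S_p}.\tag{6}$$
It holds, and is natural, for arbitrary $\mathbb K[T]$-modules $V$ and $M$.

**Lemma 1.** Let $R$ and $M$ be $\mathbb K[T]$-modules. Let the commutative vertex algebra $\mathcal A=\operatorname{Sym}R$ act on $M$ through its augmentation $\varepsilon$. Then the $\Phi_p$ are subcomplexes of $C^{\ge1}(\mathcal A,M)$. The quotient $\Phi_p/\Phi_{p-1}$ has cohomology only in degree $p$, and restriction identifies that cohomology with
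$$\operatorname{Hom}_{\mathbb K[T]^{\otimes p}}\big((\Pi R)^{\otimes p},B_p(\Pi M)\big)^{\mathfrak S_p}.$$
If $R$ is graded, the same holds separately for each total degree of the arguments.

*Proof.* Here $X$ vanishes on polynomials. The pole filtration is compatible with composition [BDHK1, Proposition 8.1], so $d\Phi_p\subset\Phi_p$.

Let $Y\in\Phi_p$, and evaluate $dY$ on $f_\Gamma$ for a union $\Gamma$ of $p$ lines. A term of type $Y\circ X$ vanishes unless the two arguments of $X$ are joined by an edge. In that case it contracts the edge and applies $\mu(a\otimes b)=(-1)^{|a|}ab$.

A term of type $X\circ Y$ singles out one vertex. If this vertex is isolated, the term vanishes because $X$ kills polynomials. If it has valence two, the term vanishes because $Y\in\Phi_p$. If it is an endpoint, expand around its neighbour; the term deletes the endpoint and applies $\varepsilon$.

Thus on (6) we have $dY=-(-1)^{|Y|}Y\circ b$. Here $b$ acts on $\mathcal L(\mathcal A)^{\otimes p}$ by the Leibniz rule, vanishes on lines of length one, and on longer lines is
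$$b=\sum 1\otimes\mu\otimes1-\varepsilon\otimes1+1\otimes\varepsilon .$$
With $\mu$ and $\varepsilon$ regarded as odd maps on $\Pi\mathcal A$, this is the Hochschild boundary with coefficients in $\mathbb K$.

The sum of the line functions $f_\Gamma$ over all shuffles of two nonempty words is zero. Indeed, it has negative degree and at most simple poles. Residues involving both words cancel in pairs, and the others vanish by induction on the length. Multilinear words of length $k$ modulo shuffles span a space of dimension $(k-1)!=\dim\mathcal G(k)$. So $(\mathcal L(\mathcal A),b)$ is the Harrison chain complex of $\mathcal A$ with coefficients in $\mathbb K$.

For even $R$ its homology is $\Pi R$, in length one [L, §§3.5, 4.2, 4.5]. The part of this complex of polynomial degree $s$ has the form $J_s\otimes_{\mathfrak S_s}R^{\otimes s}$, for a complex $J_s$ of $\mathfrak S_s$-modules independent of $R$. By Maschke's theorem, $J_s$ is equivariantly homotopy equivalent to its homology. Hence, for every superspace $R$, the inclusion $\Pi R\to\mathcal L(\mathcal A)$ is a homotopy equivalence compatible with $T$ and with gradings. Take $p$-th tensor powers, apply $\operatorname{Hom}$, and take $\mathfrak S_p$-invariants. ∎

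Taking $R=0$ shows that $C^{\ge1}(\mathbb K,M)$ is acyclic. Suppose that $\mathbb K\mathbf 1$ is a $\mathbb K[T]$-summand of $V$. Restriction to the vacuum is then a surjective chain map $C(V,M)\to C^{\ge1}(\mathbb K,M)$. Its kernel $C'=C'(V,M)$ is therefore quasi-isomorphic to $C$.

## 5. Proof of Theorem B

### A Cartan model

In this subsection we assume only (P).

**Lemma 2.** For $n\ge1$, the functor $C'^n(V,-)$ is exact, and $C'^n(V,M)$ is a free $E$-module.

*Proof.* Write $\mathcal L(V)=\mathcal L(\mathbb K)\oplus\mathcal L'$. The module $\mathcal L'$ is a summand of a sum of tensor products, each with at least one factor $V'$. Since $\mathcal H$ is a Hopf algebra, $\mathcal L'$ is projective over $\mathcal H$, and hence over $\mathbb K[T]$.

For $p\ge2$ each $T_k$ is injective on $B_p$, so factors $\mathcal L(\mathbb K)$ contribute nothing to (6). For $p=1$ that factor contributes $C^n(\mathbb K,M)$. So (6) holds for $C'$ with $\mathcal L'$ in place of $\mathcal L(V)$. This proves exactness.

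Summands and extensions of free $E$-modules are free. It therefore suffices to treat a module
$$\operatorname{Hom}_{\mathbb K[T]^{\otimes p}}(Q_1\otimes\dots\otimes Q_p,B_p(\Pi M))$$
with $Q_1$ free over $\mathcal H$. The algebra $\mathcal H$ has anticommuting odd derivations $\partial_j$ with $\partial_jS^i=\delta_{ij}$ and $\partial_jT=0$. Let them act on $Q_1$, and put $h_jY=(-1)^{|Y|}Y\circ\partial_j$. Then $[s_i,h_j]=\delta_{ij}$ and $[h_i,h_j]=0$. Every module over this Clifford algebra is free over $E$. ∎

If $m\in M_0$, then $(\lambda+T)a_\lambda m=0$, so $a_\lambda m=0$. Thus $M_0$ consists of $0$-cocycles. Put $\bar C=C'/M_0$. This complex computes $\bar H_{\rm ch}$. It is $E$-free in every degree, since $\bar C^0=\Pi(M'/TM')$.

The complex $\bar C^E$ computes $\bar H_{\rm SUSY}$, for the following reasons. Restriction to the vacuum splits over $E$. Its target equals $C^{\ge1}(\mathbb K,M_0)$ by (6), so it is acyclic with trivial $E$-action. In degree $0$, the map $S^N\cdots S^1\colon M'/\mathfrak tM'\to(M'/TM')^E$ is bijective by freeness. The claim now follows from (5).

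Let $u_1,\dots,u_N$ be even variables of degree $1$, and put $\Sigma=\sum u_is_i$. For a free $E$-module $F$, the Koszul complex $(F[u],\Sigma)$ has cohomology $F^E$, in $u$-degree zero. The first-quadrant double complex $\bar C[u]$ therefore gives
$$\bar H_{\rm SUSY}(V,M)\cong H(\bar C[u],\,d+\Sigma).\tag{7}$$

### The basic complex

Let $M[\tau]$ be the $V$-module with $\tau$-linear action of $V$ and translation operator $T+\tau$. This operator is injective, so $C'(V,M[\tau])=C(V,M[\tau])$ by (6). In degree $0$ this complex is $\Pi M$, with $\tau=-T$. Define
$$\tilde C=C(V,M[\tau])/M_0,\qquad\mathbf H=H(\tilde C).$$
By Lemma 2, and directly in degree $0$, there is an exact sequence
$$0\to\tilde C\xrightarrow{\ \tau\ }\tilde C\xrightarrow{\ \pi\ }\bar C\to0.\tag{8}$$

An element $a\in V/TV$ is an operation of arity zero, and $[X,a]=(-1)^{|a|}a_{(0)}$ by (4). The operators $\iota_a=[a,\cdot\,]$ have degree $-1$, supercommute with each other, and are natural in the module. They act on $\tilde C$, and by (8) on $\bar C$.

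Now assume (I), and put $\iota=\iota_{j(T)}$. This operator is odd and $\iota^2=0$. On $V\oplus M[\tau]$, the zero mode $j(T)_{(0)}$ is the translation operator minus $\tau$, where $\tau V=0$. The adjoint action of the translation operator vanishes. Hence
$$[d,\iota]=-\tau\ \text{ on }\tilde C,\qquad[d,\iota]=0\ \text{ on }\bar C.\tag{9}$$
So $\tau$ acts as zero on $\mathbf H$. Since $\tau$ is injective on $\tilde C^0$, we get $\mathbf H^0=0$. The sequence (8) gives exact sequences
$$0\to\mathbf H^n\to\bar H^n_{\rm ch}\to\mathbf H^{n+1}\to0.$$
For a cocycle $x\in\tilde C$, (9) shows that the connecting map sends $[\iota\pi x]$ to $-[x]$. Choosing cocycle representatives for $\mathbf H$ therefore gives a quasi-isomorphism commuting with $\iota$:
$$\Lambda[\iota]\otimes\mathbf H\longrightarrow\bar C,\qquad x+\iota y\mapsto\pi x+\iota\pi y.\tag{10}$$
This proves the formula for $\bar H_{\rm ch}$.

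### Conjugating the differential

Put $q(u)=\sum q_{ik}u_iu_k$ and $g=-\sum u_i\,\iota_{j(S^i)}$. The operator $g$ on $\bar C[u]$ is even, has degree $0$, and is locally nilpotent. By (I), $S^ij(S^k)=2q_{ik}\,j(T)$ in $V/TV$. Hence
$$[d,g]=\Sigma,\qquad[\Sigma,g]=-2q(u)\iota,\qquad[\iota,g]=0,$$
and consequently
$$e^{-g}\,(d+q(u)\iota)\,e^{g}=d+\Sigma .$$

The map (10) extends to a chain map
$$\big((\Lambda[\iota]\otimes\mathbf H)[u],\,q(u)\iota\big)\longrightarrow\big(\bar C[u],\,d+q(u)\iota\big).$$
It is a quasi-isomorphism, because the filtration by $u$-degree is finite in each total degree. By (7),
$$\bar H_{\rm SUSY}\cong
\begin{cases}(\mathbf H\oplus\iota\mathbf H)\otimes\mathbb K[u],&q=0,\\ \iota\mathbf H\otimes\mathbb K[u]/(q(u)),&q\neq0.\end{cases}$$

The Chevalley–Eilenberg complex of $\mathfrak t$ is $\Lambda[c]\otimes\mathbb K[u]$, with $\deg c=1$ and $dc=\pm q(u)$. So this is the stated formula. For $q\ne0$, the last assertion of the theorem follows because $\mathbb K[u]/(q(u))$ has Hilbert series $(1+t)/(1-t)^{N-1}$. ∎

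## 6. Proof of Theorem C

We filter cochains by their arguments only. Unlike the filtration in [BDK2], this filtration is automatically exhaustive and complete.

Let $V$ have a PBW filtration, and put $\mathcal A=\operatorname{Sym}R$. The components of $\mathcal A$ of positive degree are projective over $\mathbb K[T]$, so the filtration splits over $\mathbb K[T]$. Let $K^s\subset C^{\ge1}$ consist of the cochains that vanish on $F_{s-1}(V^{\otimes n})\otimes\mathcal O_n$. These are subcomplexes, with
$$K^0=C^{\ge1}=\varprojlim C^{\ge1}/K^s,\qquad K^1=C'^{\,\ge1}.$$

On $K^s/K^{s+1}$, the terms $Y\circ X$ of the differential involve only the product of $\operatorname{gr}V$. The terms $X\circ Y$ vanish unless the argument acting on $M$ lies in $F_0$. Using the splitting, we obtain an isomorphism of complexes
$$K^s/K^{s+1}\cong C^{\ge1}(\mathcal A,M)_s.\tag{11}$$
Here $\mathcal A$ acts through $\varepsilon$, and the subscript is the total degree of the arguments. So Lemma 1 applies.

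**(a)** Use the standard PBW filtration, with $R$ in degree $1$. Evaluation at $f=1$ is a chain map from $C$ to the Lie conformal complex of $R\oplus\mathbb K\mathbf 1$. By sesquilinearity, a Lie conformal cochain of degree at least $2$ vanishes if one argument is $\mathbf 1$. In degree $1$ the same holds on $C'$ by definition. We obtain a chain map
$$C'\longrightarrow C_{\rm LC}(R,M),\qquad
C^n_{\rm LC}(R,M)=\operatorname{Hom}_{\mathbb K[T]^{\otimes n}}\big((\Pi R)^{\otimes n},B_n(\Pi M)\big)^{\mathfrak S_n}.$$
It is the identity in degree $0$ and sends $K^s$ into $C_{\rm LC}^{\ge s}$. By (11) and Lemma 1, it is a quasi-isomorphism on each graded piece: only $p=s$ contributes. Both filtrations are complete, so the map is a quasi-isomorphism.

**(b)** A filtered module has an exhaustive nonnegative filtration by $\mathbb K[T]$-submodules $F_jM$, compatible with the products as in the definition for $V$. Let $C_{(m)}^n$ consist of the cochains $Y$ with
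$$Y\big(F_s(V^{\otimes n})\otimes\mathcal O_n^{\le r}\big)\subset B_n(\Pi F_{s+r-n+m}M)\quad\text{for all }r,s.$$
These form subcomplexes, and the bounded complex of [BDK2] is $\bigcup_mC_{(m)}$. Every $0$-cochain is bounded, so we discard degree $0$. Put $C_{(\infty)}=C^{\ge1}$, $F_\infty M=M$, and $K^s_m=K^s\cap C_{(m)}$. Each $C_{(m)}$ is complete for this filtration.

Filter $K^s_m/K_m^{s+1}$ by $\Phi_p$. Its $p$-th quotient is the degree $s$ part of (6) for $\mathcal A$, with $M$ replaced by $F_{s-p+m}M$. Containment follows by taking $r=n-p$. For the converse, lift by (6) applied to the module $F_{s-p+m}M$, and extend by zero on the other graded components of $V^{\otimes n}$. The lift vanishes on $\mathcal O_n^{\le n-p-1}$, so it lies in $C_{(m)}$.

By Lemma 1, this quotient has cohomology only in degree $p$, equal to
$$G_m^{s,p}=\operatorname{Hom}_{\mathbb K[T]^{\otimes p}}\big(((\Pi R)^{\otimes p})_s,\,B_p(\Pi F_{s-p+m}M)\big)^{\mathfrak S_p}.$$
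Let $e$ be the top degree of $R$. Then $G_m^{s,p}=0$ for $s>pe$. Since $R$ has finite rank, $\varinjlim_mG_m^{s,p}=G_\infty^{s,p}$.

Fix $n$ and choose $s>(n+1)e$. For $s'\ge s$, the quotient $K_m^{s'}/K_m^{s'+1}$ has no cohomology in degrees $n$ and $n+1$. By completeness, neither does $K_m^s$. Hence
$$H^n(C_{(m)})=H^n(C_{(m)}/K_m^s)\qquad\text{for all }m\le\infty.$$
The map $\varinjlim_mC_{(m)}/K_m^s\to C_{(\infty)}/K^s$ is a quasi-isomorphism on all the graded pieces above, and the filtrations are finite in each degree. So it is a quasi-isomorphism. Cohomology commutes with filtered colimits, which proves (b). ∎

## 7. Proof of Corollary D

**(1)** Here $\mathcal H=\mathbb C[S]$, and (I) holds with $j(S)=G$ and $j(T)=L$. If $T^km=0$, then $(\lambda+T)^ka_\lambda m=0$ for all $a$. So $a_\lambda m=0$, and in particular $Sm=0$. Thus the torsion submodule is $M_0=\ker T$, and $\mathfrak t$ kills it. The quotient $M/M_0$ is torsion-free and graded with weights bounded below, so it is free. The same applies to $V$. Hence (P) holds, and Theorem B applies.

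For (2) and (3), $V$ is an enveloping algebra as in Theorem C(a). Since $B_n(M[\tau])=M[\lambda_1,\dots,\lambda_n]$, the complex $C_{\rm LC}(R,M[\tau])$ is the basic complex of [BKV]. By [BKV, §6], this is the continuous Chevalley–Eilenberg complex of the annihilation algebra $\mathfrak a$, which is spanned by the modes $a_{(n)}$ with $a\in R$ and $n\ge0$. Under this identification, $-\tau$ is the natural action of $T$ on cochains. So Theorem C(a) gives
$$\mathbf H^n=H^n(\mathfrak a,M)\qquad(n\ge1).\tag{12}$$

**(2)** At non-critical level the Kac–Todorov construction makes $V$ superconformal, with primary generators $\bar a$ and $a$ of weights $\frac12$ and $1$, for $a\in\mathfrak g$ [K, §5.9]. So (P) and (I) hold by the proof of (1).

The operators $L_{-1},L_0,L_1$ normalize $\mathfrak a$, and therefore act on the complex $C(\mathfrak a,V)$. By (9), $L_{-1}$ acts as zero on $\mathbf H$. Hence so does $L_0=\frac12[L_1,L_{-1}]$. The operator $L_0$ is diagonalizable on cochains, and its kernel is $\Lambda\mathfrak g^*\otimes\mathbf 1$. So $\mathbf H=H^{\ge1}(\mathfrak g)$, and Theorem B gives the result. The same argument with $N=0$ and the Sugawara vector treats the ordinary affine algebra.

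**(3)** Here $R$ is the conformal superalgebra $K_N$ [K, §5.10]. It is free of rank one over $\mathcal H$. Its generators over $\mathbb C[T]$ form the $\mathfrak{so}_N$-modules $\Lambda^k\mathbb C^N$, of weight $2-k/2$. Each $\operatorname{Sym}^sR$ with $s\ge1$ is projective over $\mathcal H$, so (P) holds. The supercurrents and the Virasoro vector give (I). By Theorem B and (12), it remains to prove that $H^{\ge1}(\mathfrak a,V)$ is one-dimensional and lies in degree $3$.

The algebra $\mathfrak a$ is the contact superalgebra with basis $t^m\xi_I$, where $m\ge0$ and $I\subset\{1,\dots,N\}$. The element $t^m\xi_I$ has degree $m+\#I/2-1$, and this degree is the $L_0$-weight of the dual cochain. We have
$$\mathfrak a_{<0}=\mathfrak t,\qquad\mathfrak a_0=\mathbb CL_0\oplus\mathfrak{so}_N=[\mathfrak a_{-1/2},\mathfrak a_{1/2}].$$
Let $u_i$ and $v_i$ be the cochains dual to $\xi_i$ and $t\xi_i$.

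Filter the relative complex
$$C(\mathfrak a,\mathfrak a_0;V)=\big(C(\mathfrak t)\otimes C(\mathfrak a_{>0},V)\big)^{\mathfrak a_0}$$
by minus the weight of the first factor. This filtration is finite in each degree. The differential does not decrease it, and the part preserving it is the tensor product differential. So the first page is the cohomology of
$$J=\big(\mathcal Y\otimes C(\mathfrak a_{>0},V)\big)^{\mathfrak a_0},\qquad\mathcal Y=H(\mathfrak t)=\mathbb C[u]/\big(\textstyle\sum u_i^2\big).$$
The degree $k$ part $\mathcal Y_k$ has weight $-k/2$.

For $N=1$ only $k=0,1$ occur, and $J$ is spanned by $1$ and $uv$.

For $N=2,3$, call *charge* the eigenvalue of a Cartan generator of $\mathfrak{so}_N$ whose nonzero eigenvalues on $\mathbb C^N$ are $\pm1$. Let $u_\pm$ and $v_\pm$ be the combinations of charge $\pm1$. Each irreducible summand of $\mathcal Y_k$ contains a vector of charge $\pm k$.

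As an $\mathfrak a_0$-module, $C(\mathfrak a_{>0},V)$ is spanned by monomials in generators of weight at least $\frac12$ and charge $0$ or $\pm1$. The only charged generators of weight $\frac12$ are $v_\pm$. So a vector of weight $k/2$ and charge $\pm k$ is a multiple of $v_\pm^k$. Putting $x=\sum u_iv_i$ and $x_\pm=u_\pm v_\mp$, we obtain
$$J=\mathbb C[x]/(x^2),\qquad J=\mathbb C[x_+,x_-]/(x_+x_-),\qquad J=\mathbb C[x]$$
for $N=1,2,3$ respectively.

These spaces lie in even degrees, so the spectral sequence degenerates. They involve only the vacuum, so $\mathbb C\mathbf 1\to V$ induces an isomorphism on relative cohomology. The reductive algebra $\mathfrak a_0$ acts semisimply on cochains, and so the Hochschild–Serre spectral sequence [F, §1.5] has
$$E_2=H(\mathfrak a_0)\otimes H(\mathfrak a,\mathfrak a_0;V).$$
We may therefore use trivial coefficients.

Let $\mathfrak z$ be the space of characters of $\mathfrak a_0$. It has dimension $1,2,1$ for $N=1,2,3$. Since $\mathfrak a_0=[\mathfrak a_{-1/2},\mathfrak a_{1/2}]$, the leading terms of the relative cocycles $d\chi$, for $\chi\in\mathfrak z$, span the degree $2$ part of $J$. These cocycles thus generate the algebra $H(\mathfrak a,\mathfrak a_0)$. By its Hilbert series, this algebra is $\operatorname{Sym}\mathfrak z$ modulo one quadric for $N=1,2$, and is $\operatorname{Sym}\mathfrak z$ for $N=3$.

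The differential on $E_2$ is the Koszul differential $\chi\mapsto[d\chi]$. For $N=1,2$, its cohomology consists of $\mathbb C$ in degree $0$ and one class in degree $3$, corresponding to the quadric. For $N=3$ its cohomology is $H(\mathfrak{so}_3)$, which has the same dimensions. No further differentials are possible. ∎

**Remark: (P) cannot be dropped from Theorem B.** Take the rank one $bc\beta\gamma$ system with its standard $N=2$ superconformal structure, in which $\gamma$ has weight $0$. Condition (I) holds, with supercharges satisfying $[Q^+,Q^-]=T$ and $Q^-\gamma=0$. Since $Q^-Q^+\gamma^k=T\gamma^k$, Theorem A shows that every $\gamma^k$ is a SUSY $0$-cocycle. These classes are linearly independent, because $\mathfrak tV$ has positive weights. So $H^0_{\rm SUSY}(V,V)$ is infinite-dimensional, whereas $H^0_{\rm ch}(V,V)=\mathbb C$ by [BDK2, Theorem 1.1(d)].

## References

[BD] A. Beilinson, V. Drinfeld, *Chiral Algebras*, AMS, 2004.

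[BDHK1] B. Bakalov, A. De Sole, R. Heluani, V. Kac, An operadic approach to vertex algebra and Poisson vertex algebra cohomology, *Jpn. J. Math.* 14 (2019), 249–342.

[BDHK2] B. Bakalov, A. De Sole, R. Heluani, V. Kac, Chiral versus classical operad, *IMRN* (2020); arXiv:1812.05972.

[BDHKV] B. Bakalov, A. De Sole, R. Heluani, V. Kac, V. Vignoli, Classical and variational Poisson cohomology, arXiv:2101.10939.

[BDK1] B. Bakalov, A. De Sole, V. Kac, Computation of cohomology of Lie conformal and Poisson vertex algebras, *Selecta Math.* 26 (2020).

[BDK2] B. Bakalov, A. De Sole, V. Kac, Computation of cohomology of vertex algebras, *Jpn. J. Math.* 16 (2021), 81–154; arXiv:2002.03612.

[BKV] B. Bakalov, V. Kac, A. Voronov, Cohomology of conformal algebras, *Comm. Math. Phys.* 200 (1999), 561–598.

[BN] D. Butson, S. Nair, On the deformation theory of chiral quantizations, arXiv:2606.27341.

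[DHK] A. De Sole, R. Heluani, V. Kac, Conformal operads and the basic vertex algebra cohomology complex, arXiv:2407.05725.

[F] D. Fuks, *Cohomology of Infinite-Dimensional Lie Algebras*, Consultants Bureau, 1986.

[HK] R. Heluani, V. Kac, Supersymmetric vertex algebras, *Comm. Math. Phys.* 271 (2007), 103–178.

[K] V. Kac, *Vertex Algebras for Beginners*, 2nd ed., AMS, 1998.

[Ka] J. Kalkman, BRST model for equivariant cohomology and representatives for the equivariant Thom class, *Comm. Math. Phys.* 153 (1993), 447–463.

[KQ] V. Kovalchuk, F. Qi, First-order deformations of freely generated vertex algebras, arXiv:2408.16309.

[L] J.-L. Loday, *Cyclic Homology*, 2nd ed., Springer, 1998.

[LQ] A. Linshaw, F. Qi, Deformation rigidity of some simple affine VOAs, arXiv:2601.12017.

[MS] M. Movshev, A. Schwarz, Supersymmetric deformations of maximally supersymmetric gauge theories, arXiv:0910.0620.

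[NY1] Y. Nishinaka, S. Yanagida, Algebraic operad of SUSY vertex algebra, arXiv:2209.14617.

[NY2] Y. Nishinaka, S. Yanagida, Algebraic operad of SUSY Poisson vertex algebra, arXiv:2305.00714.
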